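\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[shortlabels]{enumitem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{D}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Ric}{\operatorname{Ric}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{The Canonical Complexification of Allowable Einstein Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kontsevich and Segal introduced a class of ``allowable'' complex metrics, and Witten proposed the allowable solutions of Einstein's equations as the saddle points of the gravitational path integral. Such a solution need not be real analytic in any coordinates. We show that it is nevertheless the restriction of a unique germ of a holomorphic Einstein metric to a totally real submanifold, and that this submanifold is one derivative smoother than the metric. Thus deformation of the contour is defined for every allowable solution. Modulo such deformations, the solutions on a closed manifold are locally parameterized by a finite dimensional analytic set, and the action takes only countably many values. We also show, in every dimension and without symmetry assumptions, that allowability excludes the exotic spheres and the flat wormholes of complex general relativity.
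\end{abstract}

\section{Introduction}
Fix $n\geq 2$, $k\in\{2,3,\ldots\}\cup\{\infty\}$, and $\alpha\in(0,1)$, with the convention $C^{\infty,\alpha}=C^\infty$. Let $M$ be a smooth $n$-manifold without boundary, and let $g$ be a \emph{complex metric} on $M$, that is, a nondegenerate section of $S^2T^*M\otimes\C$. We call $g$ \emph{Einstein} if $\Ric(g)=\Lambda g$ for a constant $\Lambda\in\C$. We call $g$ \emph{elliptic} if, at each point, some complex multiple of $g$ has positive definite real part. The main examples of elliptic metrics are the \emph{allowable} metrics of Kontsevich and Segal \cite[Theorem 2.2]{KS}. These are the metrics which, at each point and in some real basis, have the form
\begin{equation}\label{Eqn::Allowable}
g=\sum_{j=1}^n\lambda_j(dx^j)^2,\qquad \sum_{j=1}^n|\arg\lambda_j|<\pi.
\end{equation}
A \emph{complexification} of $(M,g)$ is a triple $(X,G,\iota)$, where $X$ is a complex manifold of complex dimension $n$, $G$ is a holomorphic metric on $X$, and $\iota:M\to X$ is a $C^2$ embedding with $\iota^*G=g$. Section \ref{Section::Contours} has the details. Our main result is:

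\begin{thm}\label{Thm::Main}
Let $g$ be an elliptic complex metric of class $C^{k,\alpha}$ with $\Ric(g)=\Lambda g$. Then $(M,g)$ has a complexification $(X,G,\iota)$ with $\Ric(G)=\Lambda G$ and $\iota\in C^{k+1,\alpha}$. If $(X',G',\iota')$ is any other complexification, there is a unique germ of a biholomorphic isometry $H$, from a neighborhood of $\iota(M)$ to a neighborhood of $\iota'(M)$, with $H\circ\iota=\iota'$.
\end{thm}

For Riemannian $g$, this amounts to the theorem of DeTurck and Kazdan \cite{DK} that Einstein metrics are real analytic in harmonic coordinates. For real analytic $g$, existence follows by summing power series. For metrics of constant curvature, and hence for $n\leq3$, local existence comes from the developing map; see Bonsante and El Emam \cite{BE}. We know of no earlier result for general smooth complex solutions in dimensions $n\geq4$. The usual route to a complexification passes through real analyticity, and it is closed here: even a flat allowable metric may fail to be real analytic in every coordinate system (Remark \ref{Rmk::NotAnalytic}). We construct the holomorphic extension directly.

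The paper is arranged as follows. Section \ref{Section::Contours} collects the definitions. Section \ref{Section::Technical} contains the main technical result, a local form of Theorem \ref{Thm::Main} which is uniform in $g$. In Section \ref{Section::Proof} we glue the local pieces together. Sections \ref{Section::Moduli} and \ref{Section::Constant} prove the global results stated in Section \ref{Section::Motivation}. Two appendices record the linear algebra and the elliptic theory that we use.

\subsection{Some Further Comments}
The regularity of $\iota$ is optimal, since pulling back by a map of class $C^{k+1,\alpha}$ preserves the hypotheses. For $n\geq4$, ellipticity is also optimal as a pointwise hypothesis: every non-elliptic complex metric on $\R^n$ with constant coefficients is the value at $0$ of a smooth Ricci-flat metric with no local complexification (Remark \ref{Rmk::Sharp}).

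The first step of the proof follows Malgrange's treatment of the Newlander--Nirenberg theorem \cite{Malgrange} and the argument of \cite{DK}. We choose coordinates by solving an auxiliary elliptic equation, so that the given equation becomes elliptic with analytic coefficients. In our setting these coordinates are complex valued. They map $M$ to a totally real submanifold of $\C^n$ which is only as smooth as $g$ allows; in the language of \cite{Treves}, they define a hypo-analytic structure. The second step is therefore an extension theorem for nonlinear elliptic systems along such a submanifold. Its proof adapts the parameter trick of Angenent \cite{Angenent}, in the localized form of Escher, Pr\"uss, and Simonett \cite{EPS}. That trick uses invariance under real translations. Our translations are complex and do not act on $M$, so we use the invariance only infinitesimally.

\subsection{A Main Motivation}\label{Section::Motivation}
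Witten \cite{Witten} proposed that the complex saddle points of the gravitational path integral should be the allowable Einstein metrics. He raised two issues which concern us here.

The first is when two saddle points should be identified. Complex vector fields deform any solution infinitesimally, but they have no flows, and so there is no group of ``complex diffeomorphisms'' to divide by. Witten suggests that one should at least identify metrics which come from homotopic immersions of $M$ in one holomorphic Riemannian manifold \cite[Section 2]{Witten}. He also notes that a general complex metric has no useful relation to any complexification of $M$ \cite[Section 1]{Witten}. El Emam and Sagman met the same difficulty on surfaces, and introduced transport along complex vector fields to handle it \cite[Section 4]{ES}. Theorem \ref{Thm::Main} shows that Witten's identification is available for every allowable solution. We use the following strict version of it.

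\begin{defn}
An allowable metric $g'$ is a \emph{contour deformation} of $g$ if there are a holomorphic Riemannian manifold $(X,G)$ and a $C^2_{\mathrm{loc}}$-continuous path of maps $\iota_t:M\to X$, $0\leq t\leq1$, such that every $\iota_t^*G$ is allowable, $\iota_0^*G=g$, and $\iota_1^*G=g'$.
\end{defn}

This identification is enough to remove the infinite dimensional degeneracy. Let $M$ be closed and let $g_0$ be a smooth allowable metric with $\Ric(g_0)=\Lambda g_0$. Write $\sH(g_0)$ for the space of smooth solutions of the linearization of this equation at $g_0$, modulo the Lie derivatives $\sL_vg_0$ along complex vector fields $v$.

\begin{thm}\label{Thm::Moduli}
The space $\sH(g_0)$ is finite dimensional. There are a complex analytic subset $S\ni0$ of a ball in $\sH(g_0)$ and a holomorphic family $(g_s)_{s\in S}$ of smooth allowable Einstein metrics with constant $\Lambda$, equal to $g_0$ at $s=0$, with the following property. Every smooth Einstein metric with constant $\Lambda$ which is sufficiently close to $g_0$ in $C^{5,\alpha}$ is a contour deformation of some $g_s$.
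\end{thm}

For Riemannian metrics modulo diffeomorphisms, the corresponding theorem is due to Koiso \cite{Koiso}; see also \cite[Chapter 12]{Besse}.

\begin{cor}\label{Cor::Action}
Let $M$ be closed and fix $\Lambda$.
\begin{enumerate}[(i)]
\item The action $I(g)=\int_M(R_g-(n-2)\Lambda)\sqrt{\det g}$ is locally constant on the set of smooth allowable solutions of $\Ric(g)=\Lambda g$. In particular, it takes only countably many values on this set.
\item Let $g_0$ be a Riemannian Einstein metric with $\Lambda\neq0$ and no infinitesimal Einstein deformations. Then every nearby smooth complex solution is a contour deformation of $g_0$.
\end{enumerate}
\end{cor}

The second issue is whether allowability removes the unphysical solutions. The ones exhibited in \cite[Section 2]{Witten} have constant curvature $0$ or $1$. They include flat wormholes, flat metrics on $S^n$ and $S^1\times S^{n-1}$, and metrics of curvature $1$ with the wrong topology or the wrong volume. Witten shows that they are not allowable when the contour is rotationally symmetric \cite[Section 3]{Witten}. We remove the symmetry assumption. Every allowable metric on a closed manifold is \emph{uniformly allowable} in the sense of Definition \ref{Defn::Uniform}, and so is every asymptotically Euclidean one.

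\begin{thm}\label{Thm::Constant}
Let $M$ be connected, and let $g$ be a smooth uniformly allowable metric on $M$.
\begin{enumerate}[(i)]
\item If $g$ has constant curvature $1$, then $M$ is closed and $g$ is a contour deformation of a Riemannian metric of constant curvature $1$. Thus $M$ is a spherical space form, and $g$ has the standard volume.
\item If $g$ is flat, then the universal cover of $M$ is diffeomorphic to $\R^n$, and the lift of $g$ is a contour deformation of the Euclidean metric.
\item Suppose that $n\geq3$, and that $g$ is asymptotically Euclidean, Ricci-flat, and flat on some nonempty open set. Then $M$ is diffeomorphic to $\R^n$, and $g$ is a contour deformation of the Euclidean metric through asymptotically Euclidean metrics.
\end{enumerate}
\end{thm}

The local fact behind (ii), that an allowable plane in $\C^n$ is a graph over $\R^n$, was observed in \cite[Section 2]{KS}. We do not treat negative curvature. We also leave open whether the theorems of Myers and Cheeger--Gromoll extend to general allowable Einstein metrics.

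\section{Complex Metrics and Contours}\label{Section::Contours}
Functions, tensors, and vector fields are complex valued unless we call them real. On a noncompact manifold, H\"older regularity is meant locally. We use the inverse and implicit function theorems and the Cauchy estimates for holomorphic maps between complex Banach spaces. Recall that composition with a holomorphic function is a holomorphic map on each H\"older space. Repeated indices are summed.

We extend a complex metric $g$ bilinearly to $\C TM$. Its Levi-Civita connection, its curvature, and the Laplacian $\Delta_g=g^{jl}(\partial_j\partial_l-\Gamma^m_{jl}\partial_m)$ are given by the usual formulas. If $g$ is allowable, $\sqrt{\det g}$ is the density $\prod_j\lambda_j^{1/2}|dx|$, with principal square roots. It depends holomorphically on $g$.

\begin{defn}
A \emph{holomorphic Riemannian manifold} $(X,G)$ is a complex manifold with a nondegenerate holomorphic section $G$ of $S^2(T^{1,0}X)^*$. Suppose $\dim_\C X=n$. A \emph{contour} is a $C^2$ map $\iota:M\to X$ such that $\iota^*G$ is nondegenerate. Equivalently, $d\iota:\C T_xM\to T^{1,0}_{\iota(x)}X$ is an isomorphism for each $x$.
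\end{defn}

Let $\Omega\subseteq\R^n$ be open, and let $Z\in C^2(\Omega;\C^n)$ satisfy $\det dZ\neq0$. We write $D_1,\ldots,D_n$, or $D_j^Z$, for the complex vector fields determined by $D_jZ^l=\delta_j^l$. A vector field which annihilates every $Z^l$ is zero. Therefore, for holomorphic $U$,
\begin{equation}\label{Eqn::D}
[D_j,D_l]=0,\qquad D_j(U\circ Z)=(\partial_jU)\circ Z.
\end{equation}

\begin{lemma}\label{Lemma::Identity}
Let $U$ be holomorphic on a connected open set containing $Z(\Omega)$. If $U\circ Z$ vanishes on a nonempty open set, then $U\equiv0$.
\end{lemma}
\begin{proof}
By \eqref{Eqn::D} and induction, $(\partial^\beta U)\circ Z$ vanishes on that set for every multi-index $\beta$.
\end{proof}

\begin{lemma}\label{Lemma::Pullback}
Let $\iota$ be a contour, written $Z$ in a holomorphic chart, and let $g=\iota^*G$. Then
\begin{equation}\label{Eqn::Hessian}
\partial_j\partial_lZ^a=\Gamma(g)^m_{jl}\,\partial_mZ^a-\Gamma(G)^a_{bc}(Z)\,\partial_jZ^b\,\partial_lZ^c.
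\end{equation}
If $g\in C^{k,\alpha}$, then $\iota\in C^{k+1,\alpha}$, and the curvature tensor of $g$ is the pullback of that of $G$.
\end{lemma}
\begin{proof}
To obtain \eqref{Eqn::Hessian}, substitute $g_{jl}=G_{bc}(Z)\partial_jZ^b\partial_lZ^c$ in the formula for the Christoffel symbols. The regularity follows from \eqref{Eqn::Hessian} by induction. Since the $D_j$ commute, the curvature of $g$ in the frame $D_j$ is given by the coordinate formula, applied to $g(D_j,D_l)=G_{jl}\circ Z$ with $D_j$ in place of $\partial_j$. Now use \eqref{Eqn::D}.
\end{proof}

\begin{defn}\label{Defn::Uniform}
A metric $g$ is \emph{uniformly allowable} if there is a complete Riemannian metric $\hat g$ such that the matrices of $g$ in all $\hat g$-orthonormal frames lie in a compact set of allowable matrices. It is \emph{asymptotically Euclidean} if the complement of some compact set is a finite, nonempty, disjoint union of copies of $\{x\in\R^n:|x|>R\}$ on which $g_{jl}-\delta_{jl}=O(|x|^{-\tau})$ and $\partial g_{jl}=O(|x|^{-\tau-1})$, for some $\tau>0$.
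\end{defn}

\section{The Main Technical Result}\label{Section::Technical}
A \emph{local model} for $g$ on an open set $\Omega\subseteq M$ is a holomorphic metric $G$ on a ball $\Ball\subseteq\C^n$, together with a contour $Z:\Omega\to\Ball$ such that $Z^*G=g$. In Section \ref{Section::Moduli} we need local models whose size does not depend on $g$, so we keep track of this dependence.

\begin{thm}\label{Thm::Local}
Let $g_0$ be an elliptic metric of class $C^{2,\alpha}$ with $\Ric(g_0)=\Lambda g_0$, and let $p\in M$.
\begin{enumerate}[(i)]
\item There are a neighborhood $\Omega$ of $p$ and a ball $\Ball$ on which $g_0$ has a local model $(Z,G)$, with $\Ric(G)=\Lambda G$.
\item Suppose $M$ is closed and $g_0$ is smooth. Then $\Omega$ and $\Ball$ can be chosen so that every Einstein metric $g$ with constant $\Lambda$, sufficiently close to $g_0$ in $C^{5,\alpha}$, has a local model $(Z_g,G_g)$ with the same $\Omega$ and $\Ball$. As $g\to g_0$, we have $Z_g\to Z$ in $C^{6,\alpha}(\overline\Omega)$ and $G_g\to G$ uniformly on $\Ball$.
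\end{enumerate}
\end{thm}

\subsection{A Reduction}
We deduce Theorem \ref{Thm::Local} from a statement about systems. Let $\Omega_0\subset\R^n$ be a ball centered at $0$. Consider pairs $(Z,u)\in C^{3,\alpha}(\overline{\Omega_0};\C^n\times\C^N)$, with $\det dZ\neq0$, which solve
\begin{equation}\label{Eqn::System}
a^{jl}(Z,u)D_jD_lu=F(Z,u,Du).
\end{equation}
Here the scalar functions $a^{jl}$ and the $\C^N$-valued function $F$ are holomorphic near the values taken by their arguments. We say the system is \emph{elliptic at $0$} if, at that point, some complex multiple of $\xi\mapsto a^{jl}(Z,u)\xi(D_j)\xi(D_l)$ has positive definite real part on real covectors $\xi$.

\begin{prop}\label{Prop::Extension}
Let $(Z,u)$ be a solution of \eqref{Eqn::System} which is elliptic at $0$. There are a neighborhood $\Omega$ of $0$ and a ball $\Ball$ centered at $Z(0)$ with the following property. For every solution $(Z',u')$ sufficiently close to $(Z,u)$ in $C^{3,\alpha}$, we have $Z'(\Omega)\subseteq\Ball$ and
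\[
u'=U'\circ Z'\quad\text{on }\Omega,
\]
for a holomorphic map $U':\Ball\to\C^N$. If $U$ corresponds to $(Z,u)$, then $U'\to U$ uniformly as $(Z',u')\to(Z,u)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{Thm::Local}, given Proposition \ref{Prop::Extension}]
Take coordinates centered at $p$, and let $B$ be the unit ball. As $\epsilon\to0$, the matrix $g_0(\epsilon\,\cdot)$ tends to $g_0(0)$ in $C^{2,\alpha}(\overline B)$. Its Laplacian therefore tends to $g_0^{jl}(0)\partial_j\partial_l$ in the norm of operators $C^{3,\alpha}\to C^{1,\alpha}$. By Lemma \ref{Lemma::Dirichlet}, for small $\epsilon$ the Dirichlet problem for this Laplacian with boundary values $x$ has a solution which is close to $x$ in $C^{3,\alpha}$. Fixing $\epsilon$ and undoing the scaling, we obtain $Z\in C^{3,\alpha}$ near $p$ with
\[
\Delta_{g_0}Z=0,\qquad\det dZ\neq0.
\]
In the setting of (ii), the same argument works with $C^{6,\alpha}\to C^{4,\alpha}$. It gives $g$-harmonic maps $Z_g\in C^{6,\alpha}$ on a fixed ball, depending continuously on $g\in C^{5,\alpha}$.

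Set $u_{jl}=g_0(D_j,D_l)$, let $(u^{jl})$ be the inverse matrix, and let $\Gamma^m_{jl}$ be the Christoffel symbols in the frame $D_j$. Put $\Gamma^m=u^{jl}\Gamma^m_{jl}$. Since the frame commutes, we have the usual identity (see \cite{DK})
\[
\Ric(D_j,D_l)=-\tfrac12u^{bc}D_bD_cu_{jl}+\tfrac12\left(u_{jm}D_l\Gamma^m+u_{lm}D_j\Gamma^m\right)+Q_{jl}(u,Du),
\]
where $Q$ is a universal polynomial in $u$, $u^{-1}$, and $Du$. Also $\Gamma^m=-\Delta_{g_0}Z^m=0$. Thus
\begin{equation}\label{Eqn::Reduced}
u^{bc}D_bD_cu_{jl}=2Q_{jl}(u,Du)-2\Lambda u_{jl}.
\end{equation}
The principal symbol of the left side is $g_0^{-1}(\xi,\xi)$, so \eqref{Eqn::Reduced} is elliptic by Lemma \ref{Lemma::Sectorial}. In the original coordinates, its coefficients and its right side are $C^{1,\alpha}$. Interior Schauder regularity gives $u\in C^{3,\alpha}$.

Now apply Proposition \ref{Prop::Extension}, with $\C^N$ the space of symmetric matrices. It gives a holomorphic $G$ with $u=G\circ Z$, that is, $g_0=Z^*G$. After shrinking $\Ball$ and $\Omega$, we may assume $|\det G|$ is bounded below. Lemmas \ref{Lemma::Pullback} and \ref{Lemma::Identity} give $\Ric(G)=\Lambda G$. This proves (i). For (ii), the pairs $(Z_g,u_g)$ all solve \eqref{Eqn::Reduced}, and they tend to $(Z,u)$ in $C^{3,\alpha}$. The rest of Proposition \ref{Prop::Extension} therefore applies.
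\end{proof}

\subsection{Moving the Contour}
\begin{proof}[Proof of Proposition \ref{Prop::Extension}]
Let $z_0=Z(0)$ and $u_0=u(0)$. For a solution $(Z',u')$ and small $\epsilon>0$, define on the closed unit ball $\overline B$
\[
W(y)=\epsilon^{-1}\left(Z'(\epsilon y)-z_0\right),\qquad v(y)=\epsilon^{-1}\left(u'(\epsilon y)-u_0\right).
\]
Then \eqref{Eqn::System} becomes $\sP(\epsilon,W,v)=0$, where
\[
\sP(\epsilon,W,v)=a^{jl}(z_0+\epsilon W,u_0+\epsilon v)D^W_jD^W_lv-\epsilon F(z_0+\epsilon W,u_0+\epsilon v,D^Wv).
\]
Let $W_*(y)=dZ(0)y$ and $v_*(y)=du(0)y$. We can make $(\epsilon,W,v)$ as close as we like to $(0,W_*,v_*)$ in $\C\times C^{3,\alpha}\times C^{3,\alpha}$, by first fixing $\epsilon$ small and then taking $(Z',u')$ close to $(Z,u)$.

The coefficients of $D_j^W$ are the entries of $(dW)^{-1}$. Hence $\sP$ is a holomorphic map from a neighborhood of $(0,W_*,v_*)$ to $C^{1,\alpha}(\overline B)$, and it vanishes at that point. There, $\partial_v\sP$ is the scalar constant coefficient operator $a^{jl}(z_0,u_0)D_j^{W_*}D_l^{W_*}$. By Lemma \ref{Lemma::Dirichlet} and the implicit function theorem, the problem
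\[
\sP(\epsilon,W,v)=0,\qquad v|_{\partial B}=b
\]
has a unique solution $v=V(\epsilon,W,b)$ near $v_*$, for $(\epsilon,W,b)$ near $(0,W_*,v_*|_{\partial B})$, and $V$ is holomorphic. The operator $\partial_v\sP$ also acts $C^{2,\alpha}\to C^{0,\alpha}$, and depends continuously on $(\epsilon,W,v)$ in that norm. After shrinking the neighborhoods, Lemma \ref{Lemma::Dirichlet} therefore gives
\begin{equation}\label{Eqn::Injective}
w\in C^{2,\alpha}(\overline B),\quad w|_{\partial B}=0,\quad\partial_v\sP(\epsilon,W,v)w=0\quad\Longrightarrow\quad w=0.
\end{equation}

Fix $\chi\in C_c^\infty(B)$ equal to $1$ on $\frac12B$. There is a $\tau>0$ such that, for all solutions $(\epsilon,W,v)$ close enough to $(0,W_*,v_*)$ and all $t\in\C^n$ with $|t|<2\tau$, we may define
\[
W_t=W+\chi t,\qquad v_t=V(\epsilon,W_t,v|_{\partial B}).
\]
The map $t\mapsto v_t\in C^{3,\alpha}(\overline B)$ is holomorphic, and $v_0=v$ by uniqueness. Write $D_j^t=D_j^{W_t}$. We claim that
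\begin{equation}\label{Eqn::Transport}
\partial_{t_m}v_t=\chi D^t_mv_t,\qquad1\leq m\leq n.
\end{equation}

To see this, consider the complex vector field $Y=\partial_{t_m}-\chi D_m^t$ in the variables $(y,t)$. It satisfies $YW_t=0$. The commutator $[Y,D_j^t]$ has components only in the $y$ directions, and it annihilates every component of $W_t$. Hence $[Y,D_j^t]=0$. Since $v_t$ is $C^3$ and the coefficients of these vector fields are $C^2$, we obtain
\[
YD^t_lv_t=D^t_lYv_t,\qquad YD^t_jD^t_lv_t=D^t_jD^t_lYv_t.
\]
Now apply $Y$ to the equation $\sP(\epsilon,W_t,v_t)=0$. Because $a^{jl}$ and $F$ are holomorphic and $YW_t=0$, the result is
\[
\partial_v\sP(\epsilon,W_t,v_t)w=0,\qquad w=Yv_t\in C^{2,\alpha}(\overline B).
\]
On $\partial B$, the function $v_t$ does not depend on $t$ and $\chi$ vanishes. So $w|_{\partial B}=0$, and \eqref{Eqn::Injective} proves \eqref{Eqn::Transport}.

Choose a ball $B'\subseteq\frac12B$, centered at $0$, on which $|W_*|<\tau/2$. We may assume $|W|<\tau$ on $B'$. For $y\in B'$ and $|z|<\tau$, set
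\[
f(y,z)=v_{z-W(y)}(y).
\]
On $B'$ we have $\chi=1$ and $D_m^t=D_m^W$. The chain rule and \eqref{Eqn::Transport} give
\[
D_m^Wf(y,z)=\left(D^W_mv_t-\partial_{t_m}v_t\right)(y)\Big|_{t=z-W(y)}=0.
\]
The $D_m^W$ span the complexified tangent space, so $f$ does not depend on $y$. Thus $v(y)=f(y,W(y))=f(0,W(y))$ on $B'$, and $f(0,\cdot)$ is holomorphic. We take
\[
\Omega=\epsilon B',\qquad\Ball=\{|z-z_0|<\epsilon\tau\},\qquad U'(z)=u_0+\epsilon f\left(0,\epsilon^{-1}(z-z_0)\right).
\]
The uniform convergence $U'\to U$ follows because $V$ is Lipschitz near $(0,W_*,v_*|_{\partial B})$.
\end{proof}

\section{Proof of the Main Result}\label{Section::Proof}
\begin{lemma}\label{Lemma::Unique}
Let $g$ be elliptic and $C^{2,\alpha}$, with a local model $(Z,G)$ near $p$. Let $\iota'$ be a contour in $(X',G')$, defined near $p$, with $\iota'^*G'=g$. Then $\iota'=H\circ Z$ near $p$, for a unique germ of a biholomorphic isometry $H$ at $Z(p)$.
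\end{lemma}
\begin{proof}
Write $\iota'$ as $u$ in a holomorphic chart. By Lemma \ref{Lemma::Pullback}, both $Z$ and $u$ are $C^{3,\alpha}$. Take the trace of \eqref{Eqn::Hessian} for $u$, and express $\Delta_g$ in the frame $D^Z_j$. This gives
\[
G^{jl}(Z)\left(D_jD_lu^a-\Gamma(G)^m_{jl}(Z)D_mu^a\right)=-G'^{bc}(u)\,\Gamma(G')^a_{bc}(u).
\]
This is an elliptic system of the form \eqref{Eqn::System}. By Proposition \ref{Prop::Extension}, $u=H\circ Z$ with $H$ holomorphic. The tensor $H^*G'-G$ vanishes along the contour. Lemma \ref{Lemma::Identity} shows that it vanishes identically, and also that $H$ is unique.
\end{proof}

We glue the local models by placing them all inside $TM$, as in the construction of adapted complex structures \cite{LS}.

\begin{proof}[Proof of Theorem \ref{Thm::Main}]
Fix a Riemannian metric on $M$ with which to measure vectors. For each $p\in M$, let $(Z_p,G_p)$ be a local model near $p$ given by Theorem \ref{Thm::Local}. For $x$ near $p$ and small real $y\in T_xM$, set
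\begin{equation}\label{Eqn::Tube}
e_p(x,y)=\exp^{G_p}_{Z_p(x)}\left(i\,dZ_p(x)y\right),
\end{equation}
where $\exp^{G_p}$ is the holomorphic exponential map. This map is $C^2$, and its differential at $(p,0)$ is the real linear isomorphism $(\dot x,\dot y)\mapsto dZ_p(p)(\dot x+i\dot y)$. Hence $e_p$ is a diffeomorphism from a set
\[
T_p=\{(x,y):x\in\Omega_p,\ |y|<\rho_p\}
\]
onto an open subset of the domain of $G_p$.

We claim that $e_p^*G_p=e_q^*G_q$ on $T_p\cap T_q$. Let $x\in\Omega_p\cap\Omega_q$. By Lemma \ref{Lemma::Unique}, $Z_q=H\circ Z_p$ near $x$ for a holomorphic isometry $H$. Isometries commute with exponential maps, so $e_q=H\circ e_p$ near $(x,0)$. The claim therefore holds near $(x,0)$. For fixed $x$, the maps $e_p$, $e_q$ and all their first derivatives are real analytic in $y$, and the fiber of $T_p\cap T_q$ over $x$ is a ball. The claim follows.

On the complexified tangent space of $\C^n$, the radical of the bilinear form $G_p$ is $T^{0,1}\C^n$. The claim thus shows that $e_q\circ e_p^{-1}$ preserves $T^{0,1}\C^n$, and so is a holomorphic isometry. The charts $e_p$ make the open set $X=\bigcup_pT_p\subseteq TM$ into a holomorphic Riemannian manifold $(X,G)$ with $\Ric(G)=\Lambda G$. Let $\iota$ be the zero section. Then $e_p\circ\iota=Z_p$, so $\iota^*G=g$, and $\iota\in C^{k+1,\alpha}$ by Lemma \ref{Lemma::Pullback}.

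Let $(X',G',\iota')$ be another complexification, and set $H(x,y)=\exp^{G'}_{\iota'(x)}(i\,d\iota'(x)y)$ near the zero section. By Lemma \ref{Lemma::Unique}, near each point $(p,0)$ this map is the composition of $e_p$ with a biholomorphic isometry. It restricts to the embedding $\iota'$ on the zero section. As in the tubular neighborhood theorem, it is therefore injective on a neighborhood of the zero section. Its germ is unique by Lemma \ref{Lemma::Identity}.
\end{proof}

\begin{cor}\label{Cor::Continuation}
An elliptic Einstein metric of class $C^{2,\alpha}$ on a connected manifold is flat if it is flat on a nonempty open set.
\end{cor}
\begin{proof}
The manifold $X$ constructed above is connected. By Lemmas \ref{Lemma::Pullback} and \ref{Lemma::Identity}, the curvature of $G$ vanishes on an open set, and hence everywhere.
\end{proof}

\begin{rmk}\label{Rmk::NotAnalytic}
The metric $g$ is real analytic in some $C^2$ chart near $p$ if and only if $\iota(M)$ is a real analytic submanifold near $\iota(p)$. One direction is clear. For the other, the power series of $g$ gives a local model in which $Z$ is the inclusion $\R^n\subset\C^n$, and Lemma \ref{Lemma::Unique} applies. For example, let $\psi$ be real, smooth, and nowhere analytic. The contour $(x_1+i\psi(x_1),x_2,\ldots,x_n)$ in $\C^n$ induces a flat allowable metric which is analytic in no chart.
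\end{rmk}

\begin{rmk}\label{Rmk::Sharp}
Let $n\geq4$, and let $\eta$ be a non-elliptic complex metric on $\R^n$ with constant coefficients. In dimension at least three, two real quadratic forms without a common nonzero root have a definite linear combination \cite{Calabi}. So there is a real linear function $\xi\neq0$ with $\eta^{-1}(d\xi,d\xi)=0$. Since $n\geq4$, there is a complex linear function $\zeta$, independent of $\xi$, with $\eta^{-1}(d\zeta,d\zeta)=\eta^{-1}(d\xi,d\zeta)=0$. Let $\phi\in C^\infty(\R)$ vanish exactly on $(-\infty,0]$. The plane wave
\[
g=\eta+\phi(\xi)\zeta^2\,d\xi^2
\]
has curvature a nonzero constant times $\phi(\xi)(d\xi\wedge d\zeta)^{\otimes2}$. It is therefore Ricci-flat, and it is flat exactly on $\{\xi\leq0\}$. By Lemma \ref{Lemma::Identity}, it has no local model near $0$.
\end{rmk}

\section{The Space of Solutions}\label{Section::Moduli}
In this section $M$ is closed, and $g_0$ is a smooth allowable metric with $\Ric(g_0)=\Lambda g_0$. All Einstein metrics have constant $\Lambda$. We write $\|\cdot\|_j$ for the $C^{j,\alpha}$ norm. Constants may depend on $g_0$, but not on the nearby metric $g$. The next lemma is our substitute for the flow of a complex vector field.

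\begin{lemma}\label{Lemma::Flow}
There are $\rho,C>0$ with the following property. Every smooth Einstein metric $g$ sufficiently close to $g_0$ in $C^{5,\alpha}$ has a complexification $(X,G,\iota)$, with $G$ Einstein, such that
\[
\iota_v(x)=\exp^G_{\iota(x)}\left(d\iota(x)v(x)\right)
\]
is defined for all complex vector fields $v$ with $\|v\|_5<\rho$. The map $\Psi_g(v)=\iota_v^*G$ is holomorphic from this ball to $C^{4,\alpha}$, and
\[
\|\Psi_g(v)\|_4\leq C,\qquad\Psi_g(0)=g,\qquad\Psi_g'(0)v=\sL_vg.
\]
\end{lemma}
\begin{proof}
For each $p$, take the local models $(Z_{p,g},G_{p,g})$ of Theorem \ref{Thm::Local} (ii). As $g\to g_0$, their exponential maps converge locally uniformly. Hence the maps $e_{p,g}$ defined by \eqref{Eqn::Tube} converge in $C^1$ near $(p,0)$. By the inverse function theorem, for $g$ near $g_0$ we may choose the following independently of $g$:
\begin{itemize}
\item a set $T_p$ as in Section \ref{Section::Proof}, on which $e_{p,g}$ is a diffeomorphism;
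\item a ball $\Ball'_p\subseteq e_{p,g}(T_p)$ centered at $Z_{p,g_0}(p)$;
\item a neighborhood $\Omega_p'\subseteq\Omega_p$ of $p$ which $Z_{p,g}$ maps into the concentric ball of half the radius.
\end{itemize}
Finitely many $\Omega'_p$ cover $M$. Let $X$ be the union of the corresponding $T_p$, with the structure from the proof of Theorem \ref{Thm::Main}.

The metrics $G_{p,g}$ and their inverses are uniformly bounded. So there is a uniform $\rho$ such that the geodesics defining $\iota_v(x)$ stay in a fixed compact subset of $\Ball'_p$ when $x\in\Omega'_p$ and $\|v\|_5<\rho$. In this chart, $\iota_v=\mathrm{Exp}(Z,dZ\,v)$. Here $\mathrm{Exp}$ is holomorphic and uniformly bounded on a fixed domain, and $Z=Z_{p,g}$ is uniformly bounded in $C^{6,\alpha}$. This gives the holomorphy of $\Psi_g$ and the bound. Finally, $\iota_{tv}^j=Z^j+t\,vZ^j+O(t^2)$, so
\[
\Psi_g'(0)v=v\left(G_{jl}\circ Z\right)dZ^jdZ^l+2(G_{jl}\circ Z)\,d(vZ^j)\,dZ^l=\sL_vg.\qedhere
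\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm::Moduli}]
Let $E(g)=\Ric(g)-\Lambda g$, let $A$ be the linearization of $E$ at $g_0$, and let $Lv=\sL_vg_0$. We have $AL=0$; this holds for real $v$ by naturality, and for complex $v$ by linearity. Adjoints will be taken in the Hermitian $L^2$ products of a fixed Riemannian metric.

Let $\xi\neq0$ be a real covector. Up to a constant, the symbol of $L$ sends $v$ to $\xi\otimes v^\flat+v^\flat\otimes\xi$, and this map is injective. Up to a constant, the symbol of $A$ sends $h$ to
\[
g_0^{-1}(\xi,\xi)h+(\operatorname{tr}_{g_0}h)\,\xi\otimes\xi-\xi\otimes h(\xi^\sharp)-h(\xi^\sharp)\otimes\xi.
\]
Since $g_0^{-1}(\xi,\xi)\neq0$, the kernel of this symbol is contained in the range of the symbol of $L$. It follows that $L^*L$ and
\[
P=A^*A+(LL^*)^2
\]
are elliptic. By Lemma \ref{Lemma::Fredholm}, every smooth symmetric tensor is uniquely the sum of an element of the range of $L$ and an element of $\ker L^*$. Therefore $\sH(g_0)\cong\ker A\cap\ker L^*=\ker P$. We denote this finite dimensional space by $\sH$, and the orthogonal projection onto it by $\Pi$.

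We first describe the solutions in the slice $g_0+\ker L^*$. The map
\[
\Phi(h)=A^*E(g_0+h)+(LL^*)^2h+\Pi h
\]
is holomorphic from a neighborhood of $0$ in $C^{4,\alpha}$ to $C^{0,\alpha}$. Its differential at $0$ is the isomorphism $P+\Pi$. Let $\sigma$ be the restriction of its local inverse to a small ball in $\sH$. Each $\sigma(s)$ is smooth, by elliptic regularity for the equation $\Phi(h)=s$. Set $g_s=g_0+\sigma(s)$ and
\[
S=\{s:E(g_s)=0,\ L^*\sigma(s)=0\}.
\]
This is the common zero set of a family of holomorphic functions on a finite dimensional ball, so it is an analytic subset. The $g_s$ are allowable if the ball is small, because allowability is an open condition. If $h$ is small in $C^{4,\alpha}$, $E(g_0+h)=0$, and $L^*h=0$, then $\Phi(h)=\Pi h$. Hence $g_0+h=g_s$ with $s=\Pi h\in S$.

It remains to move a nearby solution into the slice. Let $g$ be smooth and Einstein, with $\epsilon=\|g-g_0\|_5$ small. Let $\sK^j$ be the space of $C^{j,\alpha}$ vector fields orthogonal to $\ker L$. Then $L^*L:\sK^5\to\sK^3$ is an isomorphism. For $v\in\sK^5$ with $\|v\|_5<\rho$, define
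\[
\Theta_g(v)=L^*\left(\Psi_g(v)-g_0\right)\in\sK^3.
\]
By Lemma \ref{Lemma::Flow} and the Cauchy estimates, for $\|v\|_5\leq\rho/2$,
\[
\|\Theta_g(0)\|_3\leq C\epsilon,\qquad\|\Theta_g'(v)-L^*L\|\leq C(\epsilon+\|v\|_5).
\]
If $\epsilon$ is small, the map $v\mapsto v-(L^*L)^{-1}\Theta_g(v)$ is thus a contraction of a ball of radius $C'\epsilon$ into itself. Let $v$ be its fixed point. The metrics $\Psi_g(tv)=\iota_{tv}^*G$, $0\leq t\leq1$, are within $C''\epsilon$ of $g_0$ in $C^{4,\alpha}$, so they are allowable. They are Einstein by Lemma \ref{Lemma::Pullback}. Since $\Theta_g(v)=0$, we conclude that $\Psi_g(v)=g_s$ for some $s\in S$, with $|s|\leq C'''\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor::Action}]
The usual first variation formula holds for complex metrics. It shows that $dI=0$ at every solution of $\Ric(g)=\Lambda g$. So $I$ is constant along the path $\Psi_g(tv)$ above. The holomorphic function $s\mapsto I(g_s)$ has zero differential at each point of $S$. It is therefore constant on each of the finitely many local irreducible components of $S$ at $0$. Thus $I(g)=I(g_0)$ for all solutions $g$ near $g_0$. The set of smooth allowable solutions is second countable in the $C^\infty$ topology, and (i) follows.

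In (ii), the operators $A$ and $L$ are real, so $\sH(g_0)$ is the complexification of the corresponding real space. If $Ah=0$, integrating the trace of this equation gives $\Lambda\int\operatorname{tr}_{g_0}h=0$. Hence the real space is the usual space of volume preserving infinitesimal Einstein deformations \cite[Chapter 12]{Besse}. It is zero by hypothesis, so $S=\{0\}$.
\end{proof}

\section{Constant Curvature}\label{Section::Constant}
In this section we prove Theorem \ref{Thm::Constant}. Let $N$ be the universal cover of $M$. Lengths on $N$ are measured with the lift of the complete metric $\hat g$ of Definition \ref{Defn::Uniform}. We write $z\cdot w=\sum z_jw_j$ for the bilinear product, and $\mathcal Q=\{z\in\C^{n+1}:z\cdot z=1\}$.

We recall the developing map. If $g$ is flat, a parallel orthonormal coframe on $N$ is closed, and so equals $dZ$ for a map $Z:N\to\C^n$. If $g$ has curvature $1$, the connection
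\[
\nabla'_v(w,\phi)=\left(\nabla_vw+\phi v,\ v\phi-g(v,w)\right)
\]
on $\C TN\oplus\C$ is flat and preserves $g\oplus1$. Writing the section $(0,1)$ in a parallel orthonormal frame gives a map $Z:N\to\mathcal Q$, equivariant under a representation $\pi_1(M)\to O(n+1,\C)$. In both cases $g=dZ\cdot dZ$.

\subsection{Curvature One}
\begin{prop}\label{Prop::Compact}
If $g$ has constant curvature $1$, then $N$ is compact.
\end{prop}
\begin{proof}
Fix $x_0\in N$, and set $e=Z(x_0)$ and $f=e\cdot Z$. The gradient of $z\mapsto e\cdot z$ on $\mathcal Q$ is $e-(e\cdot z)z$. Hence
\begin{equation}\label{Eqn::Eikonal}
g^{-1}(df,df)=1-f^2.
\end{equation}
Let $K=f^{-1}((-\infty,-1])$, and let $N_0$ be the complement of $K\cup f^{-1}([1,\infty))$. The function $\rho=\Real\arccos f$ is smooth on $N_0$, with values in $(0,\pi)$. It extends continuously to $N$, equal to $\pi$ on $K$ and to $0$ on $f^{-1}([1,\infty))$. By \eqref{Eqn::Eikonal} and Lemma \ref{Lemma::Uniform} (ii), $|d\rho|\geq c>0$ on $N_0$.

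The real vector field $\nabla\rho/|\nabla\rho|^2$, taken with respect to $\hat g$, has length at most $1/c$ and increases $\rho$ at unit rate. By completeness, its flow identifies $N_0$ with $\{\rho=\pi/2\}\times(0,\pi)$. Each trajectory has length at most $\pi/c$.

In coordinates centered at $x_0$,
\begin{equation}\label{Eqn::Chord}
2(1-f)=(Z-e)\cdot(Z-e)=g_{x_0}(x,x)+O(|x|^3).
\end{equation}
By Lemma \ref{Lemma::Sectorial}, this avoids $(-\infty,0]$ for small $x\neq0$. So there is a closed coordinate ball $U$ about $x_0$ with $U\setminus\{x_0\}\subseteq N_0$. Let $B$ be the union of $\{x_0\}$ and the component of $N_0$ containing $U\setminus\{x_0\}$. Each level set of $\rho$ in this component is connected, by the product structure. For $0<\epsilon<\min_{\partial U}\rho$, the set $U\cap\{\rho=\epsilon\}$ is nonempty, open, and closed in $B\cap\{\rho=\epsilon\}$. The two sets are therefore equal. It follows that $B$ lies within distance $\pi/c$ of $U$. Thus $\overline B$ is compact, and $\overline B\setminus B\subseteq K$.

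We show that the boundary $K'$ of $\overline B$ is empty. Since $N$ is connected, this will give $N=\overline B$. Consider a point of $K'\subseteq K$. There are three cases.
\begin{itemize}
\item Suppose $f=-1$ and $df=0$ there. Then $Z=-e$, and \eqref{Eqn::Chord}, with $-e$ in place of $e$, shows that the point is isolated in $K$.
\item Suppose $f=-1$ and $df\neq0$. Then $df$ is null. No nonzero real covector is null, so $\Real df$ and $\Imag df$ are independent. Near the point, $K$ is thus a hypersurface with boundary, and the point lies on that boundary.
\item Suppose $f<-1$. By \eqref{Eqn::Eikonal} and Lemma \ref{Lemma::Sectorial}, $df$ is not real. Near the point, $K$ is thus the smooth hypersurface $\{\Imag f=0\}$.
\end{itemize}
In the first two cases, the point has a neighborhood $V$ such that $V\setminus K$ is connected, dense in $V$, and contained in $N_0$. Then $V\setminus K\subseteq B$, so the point is interior to $\overline B$, which is a contradiction. In the third case, exactly one local side of $K$ lies in $B$, and $K'=K$ near the point. Therefore $K'$ is a compact smooth hypersurface without boundary, on which $f<-1$.

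Suppose $K'\neq\emptyset$. On $K'$ we may write
\[
f=-\cosh y,\qquad Z=fe+i(\sinh y)\,\omega,
\]
where $y>0$ is real, $\omega\cdot e=0$, and $\omega\cdot\omega=1$. Then $g|_{K'}=-dy^2-\sinh^2y\,d\omega\cdot d\omega$. Hence
\[
\gamma:=-d\omega\cdot d\omega=\frac{g|_{K'}+dy^2}{\sinh^2y}
\]
is sectorial in the sense of Appendix \ref{Appendix::Linear}. In particular, $\omega$ is a contour in the quadric $\mathcal Q\cap e^\perp$.

Since $n\geq2$, we can choose $e'\in\mathcal Q\cap e^\perp$ so that $\phi=e'\cdot\omega$ takes the value $2$ somewhere on $K'$. As in \eqref{Eqn::Eikonal}, $\gamma^{-1}(d\phi,d\phi)=\phi^2-1$. The function $\Real\operatorname{arccosh}$ is continuous on $\C$, zero on $[-1,1]$, and positive elsewhere. So $\Real\operatorname{arccosh}\phi$ has a positive maximum on $K'$. At the maximum, a local branch $r=\operatorname{arccosh}\phi$ satisfies $\gamma^{-1}(dr,dr)=1$, and $dr=i\xi$ with $\xi$ real. Thus $\gamma^{-1}(\xi,\xi)=-1$, which contradicts Lemma \ref{Lemma::Sectorial}.
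\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm::Constant} (i)]
By Proposition \ref{Prop::Compact}, $M$ is closed and $\pi_1(M)$ is finite. A finite subgroup of $O(n+1,\C)$ is conjugate into the maximal compact subgroup $O(n+1)$. So we may assume that the holonomy group $\Gamma$ is real. Set $u=\Real Z/|\Real Z|$ and $Y=\Imag Z/|\Real Z|$. Since $Z\cdot Z=1$, we have $u\cdot Y=0$ and $|Y|<1$. For $0\leq t\leq1$ define
\[
Z_t=\frac{u+itY}{\sqrt{1-t^2|Y|^2}}:N\to\mathcal Q,\qquad g_t=dZ_t\cdot dZ_t.
\]
These maps are equivariant, $Z_1=Z$, and $Z_0=u$. A direct computation gives
\[
(1-t^2|Y|^2)\,g_t=|du|^2-t^2\left(|dY|^2+\frac{t^2(Y\cdot dY)^2}{1-t^2|Y|^2}\right)+2it\,du\cdot dY.
\]
By Lemma \ref{Lemma::Monotone}, $du$ is injective and every $g_t$ is allowable. So $u:N\to S^n$ is a covering, and hence an equivariant diffeomorphism. It follows that $\Gamma$ acts freely on $S^n$, and therefore on $\mathcal Q$. The maps $Z_t$ descend to a contour deformation in $\mathcal Q/\Gamma$ from the round metric to $g$. The action $I=2(n-1)\int_M\sqrt{\det g_t}$ is constant along this path of Einstein metrics, which gives the statement about the volume.
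\end{proof}

\subsection{Curvature Zero}
\begin{proof}[Proof of Theorem \ref{Thm::Constant} (ii) and (iii)]
Let $g$ be flat, and write $Z=u+iY$ with $u$ and $Y$ real. By Lemma \ref{Lemma::Uniform} (i), $|du(v)|\geq c|v|$ for all real $v$. So the pullback by $u$ of the Euclidean metric is complete. It follows that $u:N\to\R^n$ is a covering, and hence a diffeomorphism. The maps $Z_t=u+itY$ induce
\[
g_t=|du|^2-t^2|dY|^2+2it\,du\cdot dY,
\]
and these metrics are allowable by Lemma \ref{Lemma::Monotone}. This proves (ii).

In the setting of (iii), $g$ is flat by Corollary \ref{Cor::Continuation}, so $N\cong\R^n$. Each end of $M$ is simply connected, since $n\geq3$. It therefore lifts to $|\pi_1(M)|$ disjoint closed unbounded subsets of $\R^n$ with compact boundary. The complement of a compact subset of $\R^n$ has only one unbounded component. Hence $M$ has one end, and $M=N$.

In the asymptotic chart, \eqref{Eqn::Hessian} reads $\partial_j\partial_lZ=\Gamma(g)^m_{jl}\partial_mZ$, with $\Gamma(g)=O(|x|^{-1-\tau})$. Gronwall's inequality along rays shows that $dZ$ is bounded. Thus $\partial^2Z=O(|x|^{-1-\tau})$. Integrating along rays and spheres gives $dZ=T+O(|x|^{-\tau})$ for a constant matrix $T$, and $T\in O(n,\C)$. Carry out the construction above with the developing map $T^{-1}Z$. Then $dZ_t=I+O(|x|^{-\tau})$ and $\partial^2Z_t=O(|x|^{-1-\tau})$, so every $g_t$ is asymptotically Euclidean.
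\end{proof}

\appendix
\section{Linear Algebra}\label{Appendix::Linear}
Let $g$ be a complex quadratic form on a real vector space of dimension $n$. We call $g$ \emph{sectorial} if $\Real(e^{i\psi}g)$ is positive definite for some $|\psi|<\pi/2$. This property is preserved by restriction to a subspace, by multiplication by a positive number, and by adding a real positive semidefinite form. Parts (ii) and (iii) of the next lemma are essentially in \cite[Section 2]{KS}.

\begin{lemma}\label{Lemma::Sectorial}
\begin{enumerate}[(i)]
\item If $\Real(cg)$ is positive definite, then $g$ is diagonal in a real basis, and $\Real(\bar c\,g^{-1})$ is positive definite.
\item Allowable forms are sectorial. If $g$ is sectorial, then so is $g^{-1}$, and neither takes a value in $(-\infty,0]$ on a nonzero real vector.
\item If $g$ is sectorial, the arguments $\theta_1\geq\cdots\geq\theta_n$ of its diagonal entries satisfy
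\[
\theta_j=\max_{\dim W=j}\ \min_{0\neq v\in W}\arg g(v,v).
\]
In particular, allowability is an open condition.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), diagonalize $\Imag(cg)$ with respect to $\Real(cg)$. For (ii), let $\theta_+$ and $\theta_-$ be the largest and smallest of $0,\arg\lambda_1,\ldots,\arg\lambda_n$. Then $\theta_+-\theta_-<\pi$ by \eqref{Eqn::Allowable}, and we may take $\psi=-(\theta_++\theta_-)/2$. The other claims follow from (i). For (iii), apply the Courant--Fischer theorem to the quotient $\Imag(e^{i\psi}g)/\Real(e^{i\psi}g)=\tan(\arg g+\psi)$.
\end{proof}

\begin{lemma}\label{Lemma::Uniform}
For each compact set of allowable forms on $\R^n$ there is a $c>0$ such that the following hold for every $g$ in the set.
\begin{enumerate}[(i)]
\item If $v\in\R^n$, $w\in\C^n$, and $w\cdot w=g(v,v)$, then $|\Real w|\geq c|v|$.
\item If $\eta$ is a complex covector with $g^{-1}(\eta,\eta)=1$, then $|\Real\eta|\geq c$.
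\end{enumerate}
\end{lemma}
\begin{proof}
On real unit vectors, the values of $g$ and $g^{-1}$ lie in a fixed compact subset of $\C\setminus(-\infty,0]$. For (i), this gives
\[
|\Real w|^2=\tfrac12\left(|w|^2+\Real(w\cdot w)\right)\geq\tfrac12\left(|g(v,v)|+\Real g(v,v)\right)\geq c^2|v|^2.
\]
For (ii), write $\eta=a+ib$ with $a$ and $b$ real. Then
\[
c'(1+|b|^2)\leq|1+g^{-1}(b,b)|=|g^{-1}(a,a)+2ig^{-1}(a,b)|\leq C(|a|^2+|a|)(1+|b|^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{Lemma::Monotone}
For $0\leq t\leq1$, let
\[
g_t(v,v)=\mu_t\left(|Sv|^2-t^2B_t(v)+2it\,Sv\cdot Tv\right).
\]
Here $\mu_t>0$, the maps $S$ and $T$ are real and linear, and the $B_t$ are positive semidefinite real quadratic forms, nondecreasing in $t$. If $g_1$ is allowable, then $S$ is injective and every $g_t$ is allowable.
\end{lemma}
\begin{proof}
If $Sv=0$ then $g_1(v,v)\leq0$, so $v=0$. Fix $v\neq0$. We claim that $g_t(v,v)\neq0$, and that its argument lies between $0$ and $\arg g_1(v,v)$. If $Sv\cdot Tv=0$, then $g_t(v,v)/\mu_t\geq g_1(v,v)/\mu_1>0$. Otherwise, for $t>0$ the argument has the sign of $Sv\cdot Tv$, and
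\[
\cot|\arg g_t(v,v)|=\frac{t^{-1}|Sv|^2-tB_t(v)}{2|Sv\cdot Tv|}
\]
is decreasing in $t$. This proves the claim. It follows that $g_t$ is sectorial. By Lemma \ref{Lemma::Sectorial} (iii), each $\theta_j(g_t)$ lies between $0$ and $\theta_j(g_1)$. Hence $\sum|\theta_j(g_t)|\leq\sum|\theta_j(g_1)|<\pi$.
\end{proof}

\section{Elliptic PDEs}
We use two standard facts. The first follows from the Lax--Milgram lemma and the boundary estimates of \cite{ADN}, which allow complex coefficients. For the second, see \cite[Appendix]{Besse}.

\begin{lemma}\label{Lemma::Dirichlet}
Let $P=a^{jl}\partial_j\partial_l$ have constant complex coefficients, and suppose some complex multiple of $a^{jl}\xi_j\xi_l$ has positive definite real part. Let $B$ be a ball and $m\geq2$. Then $u\mapsto(Pu,u|_{\partial B})$ is an isomorphism
\[
C^{m,\alpha}(\overline B)\to C^{m-2,\alpha}(\overline B)\times C^{m,\alpha}(\partial B).
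\]
\end{lemma}

\begin{lemma}\label{Lemma::Fredholm}
Let $P$ be a formally self-adjoint elliptic operator of order $m$, with smooth coefficients, on a Hermitian vector bundle over a closed manifold. Then $\ker P$ is finite dimensional and consists of smooth sections. For each $j\geq0$, $P$ is an isomorphism from $(\ker P)^\perp\cap C^{j+m,\alpha}$ to $(\ker P)^\perp\cap C^{j,\alpha}$.
\end{lemma}

We also use interior Schauder regularity \cite{DN} in two forms. A $C^{2,\alpha}$ solution of a second order linear elliptic equation with $C^{1,\alpha}$ coefficients and right side is $C^{3,\alpha}$. A $C^{m,\alpha}$ solution of a smooth nonlinear elliptic system of order $m$ is smooth.

\end{document}
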